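\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{RT}{Realization Theorem}
\newtheorem*{DT}{Defect Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\cmd}{\operatorname{cmd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}[2]{\operatorname{H}_{#1}(#2)}
\newcommand{\shift}{{\mathsf\Sigma}}
\newcommand{\ov}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}

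\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}

\newcommand{\bsu}{{\boldsymbol u}}
\newcommand{\bsv}{{\boldsymbol v}}
\newcommand{\bsw}{{\boldsymbol w}}
\newcommand{\bsx}{{\boldsymbol x}}
\newcommand{\bsy}{{\boldsymbol y}}

\begin{document}

\title[Ideals of finite projective dimension]{Perfect complexes on blowups, \\ ideals of finite projective dimension, and \\ Cohen-Macaulay defects of local homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a local homomorphism of finite flat dimension, the Cohen-Macaulay defect of the target lies between the maximum and the sum of the defects of the source and of the map. We prove that every value in this range occurs. This answers in the negative the question, left open by Avramov and Foxby, whether the defect is additive. More precisely, we determine all the possible values of the dimension and depth of a local ring, together with the projective dimension, grade, and dimension of a cyclic module of finite projective dimension over it. The rings can be chosen to be complete and reduced, or to be normal domains. Thus Auslander's Codimension Conjecture, recently disproved by Ma, fails also for cyclic modules over normal domains, and by an arbitrarily large amount already in grade two.
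\end{abstract}

\maketitle

\section{Introduction}

The Cohen-Macaulay defect of a commutative noetherian local ring $R$ is the number $\cmd R=\dim R-\depth R$. In \cite{AFH} Avramov, Foxby, and B.~Herzog attached a defect $\cmd\varphi$ to each local homomorphism $\varphi\colon R\to S$. When $\varphi$ is flat, this is the defect of the closed fiber, and one has $\cmd S=\cmd R+\cmd\varphi$. The theory for maps of finite flat dimension was developed by Avramov and Foxby \cite{AF}. Such maps satisfy
\[
\max\{\cmd R,\cmd\varphi\}\le \cmd S\le \cmd R+\cmd\varphi\,,
\]
and it was left open whether the inequality on the right is always an equality.

When $\varphi$ is surjective with kernel $I$, that equality reads
\[
\grade I+\dim R/I=\dim R\,.
\]
This is the case of cyclic modules of Auslander's Codimension Conjecture, also known as the Grade Conjecture of Peskine and Szpiro \cite{PS}. Ma \cite{Ma} recently disproved the conjecture for general modules. His module has six generators, his ring has two irreducible components, and the two sides of the formula differ by one. That example does not decide the question for homomorphisms, nor the conjecture over domains, nor how large the failure can be for a given grade.

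These questions are settled by the following result, which combines Theorem~\ref{thm:realization} and Corollary~\ref{cor:normal}.

\begin{RT}
Let $d,t,p,g,s$ be integers with $g\ge2$. There exist a local ring $R$ and a proper ideal $I$ of $R$ with
\[
\dim R=d\,,\quad \depth R=t\,,\quad \pd_R R/I=p\,,\quad \grade I=g\,,\quad \dim R/I=s
\]
if and only if the inequalities $p\le t\le g+s\le d\le p+s$ hold.

When they do, $R$ can be chosen to be complete and reduced, with any given coefficient field. It can also be chosen to be a normal domain.
\end{RT}

\noindent
The necessity of the inequalities is classical, the last one being a form of the Intersection Theorem; the point is that there are no other restrictions. The case $g\le 1$ is well understood and is recalled in Remark~\ref{rem:small-grade}. For homomorphisms we obtain the

\begin{DT}
Let $a,b,c$ be non-negative integers. There is a local homomorphism $\varphi\colon R\to S$ of finite flat dimension with
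\[
\cmd R=a\,,\qquad \cmd\varphi=b\,,\qquad \cmd S=c
\]
if and only if $\max\{a,b\}\le c\le a+b$ holds.
\end{DT}

The main step is a construction of ideals, carried out in Section~\ref{sec:ideals}. Roberts and Srinivas \cite{RS} showed how to obtain modules of finite length and finite projective dimension from the localization theorem of Thomason and Trobaugh \cite{TT}. We start from the same theorem, but the modules that we need have supports of large dimension and a single generator. To control the number of generators we work on the blowup of a parameter ideal, where the locus along which sheaves may be altered lies in a divisor.

In Section~\ref{sec:applications} these ideals are placed on rings glued from two components. The rings are higher-dimensional versions of those in \cite{Ma}, and the device of enlarging one component also comes from that paper. The descent to normal domains, in Section~\ref{sec:domains}, follows the method of Lech \cite{Le} and Heitmann \cite{He}.

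\section{Invariants and perfect complexes}
\label{sec:invariants}

All local rings in this paper are commutative and noetherian. Here we fix notation and state the known results that are used later; for the commutative algebra we refer to \cite{BH}.

\subsection{Ideals}
\label{ssec:ideals}
Let $I$ be a proper ideal of a local ring $R$, with $\pd_R R/I$ finite. One has
\begin{equation}
\label{eq:chain}
\begin{aligned}
\pd_R R/I&\le \depth R\le \grade I+\dim R/I\\
&\le \dim R\le \pd_R R/I+\dim R/I\,.
\end{aligned}
\end{equation}
The first inequality comes from the Auslander-Buchsbaum formula. The next two hold for every proper ideal; see \cite[I.4.8]{PS}. The last one is a consequence of the Intersection Theorem of Peskine and Szpiro \cite{PS} and Roberts \cite{Ro}. That theorem also yields $\height I=\grade I$; see \cite[(2.5)]{AF}.

\subsection{Homomorphisms}
\label{ssec:defects}
The \emph{Cohen-Macaulay defect} of a surjective local homomorphism $\varphi\colon R\to S$ with kernel $I$ is the number
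\[
\cmd\varphi:=\depth R-\depth S-\height I\,.
\]
When $\pd_RS$ is finite, it follows from \ref{ssec:ideals} that
\begin{equation}
\label{eq:cmd}
\begin{aligned}
\cmd\varphi&=\pd_RS-\grade I\,,\quad\text{and}\\
\cmd S&=\dim S+\pd_RS-\depth R\,.
\end{aligned}
\end{equation}

For an arbitrary local homomorphism $\varphi$, the induced map to the completion of $S$ has a \emph{Cohen factorization} $R\to R'\xra{\varphi'}\widehat S$, where the first map is flat and local with regular closed fiber, $R'$ is complete, and $\varphi'$ is surjective. The number $\cmd\varphi:=\cmd\varphi'$ does not depend on the factorization, and $\pd_{R'}\widehat S$ is finite when $\varphi$ has finite flat dimension; see \cite{AFH}. As $\cmd R'=\cmd R$ and $\cmd\widehat S=\cmd S$, for every $\varphi$ of finite flat dimension \eqref{eq:chain} and \eqref{eq:cmd} give
\begin{equation}
\label{eq:bounds}
\max\{\cmd R,\cmd\varphi\}\le \cmd S\le \cmd R+\cmd\varphi\,.
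\end{equation}

\subsection{Perfect complexes}
\label{ssec:perfect}
Let $Y$ be a separated noetherian scheme. We work in the derived category of quasi-coherent sheaves on $Y$, grade complexes homologically, and write $\shift$ for suspension. A complex $P$ is \emph{perfect} if it is locally quasi-isomorphic to a bounded complex of finite free modules; its derived dual is denoted $P^*$. A coherent sheaf has \emph{finite projective dimension} if all its stalks do; equivalently, if it is perfect as a complex.

Cohomology on $Y$ commutes with filtered colimits. Thus, if a quasi-coherent sheaf is a filtered union of subsheaves, every morphism to it from a perfect complex factors through one of them.

We write $K_0(Y)$ for the Grothendieck group of perfect complexes. The following result is due to Thomason and Trobaugh \cite[5.2.2]{TT}: \emph{A perfect complex on an open subscheme $V$ of $Y$ is isomorphic to the restriction of a perfect complex on $Y$ if and only if its class lies in the image of $K_0(Y)\to K_0(V)$.}

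\subsection{Blowups}
\label{ssec:blowup}
Let $(R,\fm)$ be a Cohen-Macaulay local ring of dimension $n\ge2$ and set $U:=\Spec R\setminus\{\fm\}$. Let $Y$ be the blowup of $\Spec R$ along an ideal $\fq$ generated by a system of parameters, and let $E$ be the exceptional divisor. The line bundle $\cO_Y(1)=\cO_Y(-E)$ is ample, and $Y\setminus E=U$. The inclusion $i\colon U\to Y$ is an affine morphism, so $i_*$ is exact on quasi-coherent sheaves. Since $\depth R\ge2$, one has
\[
R=\Gamma(Y,\cO_Y)=\Gamma(U,\cO_U)\,.
\]

The ideal $\fq$ is generated by a regular sequence, and this has two consequences. First, $E$ is isomorphic to $\mathbb P^{n-1}_{R/\fq}$, so its generic point $\eta$ is its only associated point. Second, $Y$ is locally cut out in $\mathbb P^{n-1}_R$ by a regular sequence. Hence a coherent sheaf $\cF$ of finite projective dimension on $Y$ has finite projective dimension on $\mathbb P^{n-1}_R$, and $\operatorname{R}\!\Gamma(Y,\cF(m))$ is a perfect $R$-complex for every $m$. Serre vanishing then gives
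\begin{equation}
\label{eq:sections}
\pd_R\Gamma(Y,\cF(m))<\infty\quad\text{for}\quad m\gg0\,.
\end{equation}

\section{Ideals of finite projective dimension}
\label{sec:ideals}

This section is devoted to the existence theorem on which the results in the Introduction rest.

\begin{theorem}
\label{thm:extension}
Let $R$ be a Cohen-Macaulay local ring of dimension at least two, $U$ its punctured spectrum, and $D$ an effective Cartier divisor on $U$. Let $x$ be an element of $R$ that acts injectively on $\cO_D$, and $Z$ the subscheme of $D$ defined by $x$.

There exists a proper ideal $I$ of $R$ such that
\[
\pd_RR/I<\infty\quad\text{and}\quad U\cap\Spec R/I=Z\,.
\]
\end{theorem}

Two lemmas precede the proof. We keep the notation of the theorem and of \ref{ssec:blowup} until the end of the section.

\subsection{Torsion complexes}
\label{ssec:torsion}
Let $\ov D$ and $\ov Z$ be the scheme-theoretic closures of $D$ and $Z$ in $Y$. The local ring of $Y$ at $\eta$ has dimension one, and those at the points of $D$ have positive dimension, so $\eta$ is not in $\ov D$. As $\cO_Y(1)$ is ample, for some $l\ge1$ there is a section $f$ of $\cO_Y(l)$ that vanishes on $\ov D$ and not at $\eta$. Set
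\[
W:=E\cap\{f=0\}\quad\text{and}\quad V:=Y\setminus W\,.
\]
One has $V\cap\ov D=D$. Thus $V$ is covered by its open subsets $U$ and $V\setminus\ov D$, and $D$ is an effective Cartier divisor on $V$.

For each integer $c\ge1$ form the sheaf of ideals
\[
\cA_c:=\cO_Y(-cE)+f^c\cdot\cO_Y(-cl)\,.
\]
Locally it is generated by $z^c$ and $f^c$, where $z$ is an equation of $E$. Since $\eta$ is the only associated point of $E$, these elements form a regular sequence at each point of $W$. In particular, $\cO_Y/\cA_c$ has finite projective dimension.

We say that a complex on $Y$ is \emph{torsion} if its homology is bounded, coherent, and supported on $W$. Such complexes have the following property.
\begin{equation}
\label{eq:factor}
\begin{gathered}
\text{Each morphism from a vector bundle $\cF$ to a torsion complex}\\
\text{factors through $\cF/\cA_c\cF$ for some $c$.}
\end{gathered}
\end{equation}
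Indeed, a torsion complex has a resolution by injective quasi-coherent sheaves supported on $W$. The morphism is represented by a map from $\cF$ to the cycles of degree zero in that resolution. The image of this map is coherent and supported on $W$, so it is annihilated by some $\cA_c$.

The proof of the first lemma uses the familiar procedure of killing homology by means of complete intersections; compare \cite{RS}.

\begin{lemma}
\label{lem:raising}
Let $P$ be a perfect complex and $\cG$ a coherent sheaf on $Y$, and let $\sigma$ be a global section of $\cG$.

If a morphism $P\to\cG$ is an isomorphism over $V$, then it factors as $P\to P'\to\cG$, where $P'$ is perfect and the following conditions hold.
\begin{enumerate}[\quad\rm(1)]
\item
Both morphisms are isomorphisms over $V$.
\item
$\HH j{P'}=0$ for $j<0$, and $\HH j{P'}\cong\HH jP$ for $j>0$.
\item
$\sigma$ lifts to a morphism $\cO_Y\to P'$.
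\end{enumerate}
\end{lemma}

\begin{proof}
Form an exact triangle $T\to P\to\cG\to\shift T$, and note that $T$ is torsion.

Suppose given a morphism $\kappa\colon\shift^h\cK\to T$, where $h<0$ and $\cK$ is a coherent sheaf of finite projective dimension supported on $W$. Let $T_1$ be the cone of $\kappa$, and $P_1$ that of the composition $\shift^h\cK\to P$. The octahedral axiom provides a factorization $P\to P_1\to\cG$ and an exact triangle $T_1\to P_1\to\cG\to\shift T_1$, whose last map is the composition $\cG\to\shift T\to\shift T_1$. The complex $P_1$ is perfect, and $P\to P_1$ is an isomorphism over $V$ and in homology of positive degrees. Moreover, $\HH h{T_1}$ is the cokernel of $\HH h\kappa$, and $\HH j{T_1}\cong\HH jT$ holds for $j<h$.

We obtain $P'$ through finitely many replacements of this kind. By \eqref{eq:factor}, the composition
\[
\shift^{-1}\cO_Y\xra{\ \shift^{-1}\sigma\ }\shift^{-1}\cG\lra T
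\]
factors through a morphism $\kappa\colon\shift^{-1}(\cO_Y/\cA_c)\to T$. After the corresponding replacement the composition is zero. Thus (3) holds, and it persists under further replacements.

Suppose next that $T$ has homology in negative degrees, and let $h$ be the lowest such degree. Represent $T$ by a complex of coherent sheaves with $T_j=0$ for $j<h$, and choose a surjection from a vector bundle $\cF$ onto $T_h$. It defines a morphism $\shift^h\cF\to T$ that is surjective in homology of degree $h$. By \eqref{eq:factor}, this morphism factors through some $\kappa\colon\shift^h(\cF/\cA_c\cF)\to T$, and the corresponding replacement yields $\HH j{T_1}=0$ for $j\le h$.

By iteration we reach $\HH jT=0$ for all $j<0$. The exact triangle then shows that $\HH jP=0$ holds for $j<0$.
\end{proof}

\begin{lemma}
\label{lem:sheaf}
There is an exact sequence of coherent sheaves on $Y$
\[
0\lra\cH\lra\cM\lra\cO_{\ov Z}\lra0\,,
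\]
where $\cH$ is supported on $W$, the sheaf $\cM$ has finite projective dimension, and some global section $e$ of $\cM$ maps to $1$.
\end{lemma}

\begin{proof}
On $V$ the sheaf $\cO_D$ has finite projective dimension, and the sequence
\[
0\lra\cO_D\xra{\ x\ }\cO_D\lra\cO_Z\lra0
\]
is exact. Thus $\cO_Z$ is perfect on $V$ and its class in $K_0(V)$ is zero. By \ref{ssec:perfect}, there is a perfect complex $P$ on $Y$ with $P|_V\simeq\cO_Z$.

Our first goal is to remove the homology of $P$ in positive degrees. Set $Q:=\shift^2P^*$. Since $Z$ is locally defined in $V$ by a regular sequence of length two, $Q|_V$ is isomorphic to the sheaf $\cF:=\mathcal Ext^2_V(\cO_Z,\cO_V)$. Adjunction gives a morphism $Q\to i_*(\cF|_U)$. It is an isomorphism over $U$, and both sides vanish on $V\setminus\ov D$, so it is an isomorphism over $V$. By \ref{ssec:perfect}, it factors through a coherent subsheaf $\cG$ of $i_*(\cF|_U)$, and $Q\to\cG$ is again an isomorphism over $V$.

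Lemma~\ref{lem:raising}, applied with $\sigma=0$, now yields a perfect complex $Q'$ with $Q'|_V\simeq Q|_V$ and with no homology in negative degrees. Replace $P$ by $\shift^2(Q')^*$. One still has $P|_V\simeq\cO_Z$, and now $P$ is locally represented by a complex of finite free modules
\[
0\lra F_2\lra F_1\lra F_0\lra F_{-1}\lra\cdots
\]
This complex is exact outside $Z\cup W$, and the local rings of $Y$ at the points of $Z\cup W$ have depth at least two. The Acyclicity Lemma \cite[I.1.8]{PS}, applied to $0\to F_2\to F_1\to F_0$, shows that $\HH jP=0$ holds for $j>0$.

As above, the morphism $P\to i_*\cO_Z$ given by adjunction is an isomorphism over $V$. Its target is the union of the subsheaves $\cO_{\ov Z}(aE)$ with $a\ge0$, so it factors through one of them. Twisting by $\cO_Y(-aE)$, we get a morphism $P(-aE)\to\cO_{\ov Z}$ that is an isomorphism over $V$.

Apply Lemma~\ref{lem:raising} to this morphism, with $\sigma=1$. The resulting perfect complex has homology only in degree zero, so it is a sheaf $\cM$ of finite projective dimension. The map $\cM\to\cO_{\ov Z}$ is surjective because $1$ lifts to a section $e$ of $\cM$, and its kernel is supported on $W$.
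\end{proof}

It remains to dispose of the generators of $\cH$. For modules of finite length, the idea of lowering the number of generators by forming extensions with complete intersections appears in work of Smoke \cite{Sm}.

\begin{proof}[Proof of Theorem~\emph{\ref{thm:extension}}]
Let $\cH$, $\cM$, and $e$ be as in Lemma~\ref{lem:sheaf}. The support of $\cH$ lies in $E$, and $f$ vanishes on the support of $\cM$. We can therefore choose $c\ge1$ so that, in the notation of \ref{ssec:torsion}, locally on $Y$ one has
\begin{equation}
\label{eq:killed}
z^c\cH=0\quad\text{and}\quad f^c\cM=0\,.
\end{equation}
Set $\cL:=\cO_Y(cE)\otimes\cO_Y(-cl)$. The inverse of this line bundle is $\cO_Y(c+cl)$, and so is ample.

We claim that for some $b\ge1$ there are maps $h_j\colon\cL^{\otimes j}\to\cH$, for $j=1,\dots,b$, whose images generate $\cH$. Indeed, for every large $j$ the sheaf $\cH$ is a quotient of a direct sum of copies of $\cL^{\otimes j}$. Thus, as long as the images of the maps already chosen generate a proper subsheaf, one can pick a map from a higher power of $\cL$ whose image is not in that subsheaf. The process stops because $\cH$ is noetherian. For the indices that were not used, set $h_j=0$.

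Consider the subsheaf $\cB:=(\cA_c)^b\cdot\cO_Y(bcE)$ of $\cO_Y(bcE)$. Multiplication by $f^{cj}$ maps $\cL^{\otimes j}$ into $\cB$ for $j=0,\dots,b$, and these maps add up to a surjection
\[
\pi\colon\cO_Y\oplus\cL\oplus\cdots\oplus\cL^{\otimes b}\lra\cB\,.
\]
Locally $\pi$ sends a basis $\varepsilon_0,\dots,\varepsilon_b$ to the fractions $(f/z)^{cj}$. At each point of $Y$ either $z^c,f^c$ is a regular sequence, or $z$ is a unit, or $f$ is a unit; in all cases $z$ is a non-zero-divisor. It follows that $\Ker\pi$ is locally free, with basis
\[
f^c\varepsilon_j-z^c\varepsilon_{j+1}\quad\text{for}\quad j=0,\dots,b-1\,.
\]
In particular, $\cB$ has finite projective dimension.

By \eqref{eq:killed}, the map $(e,h_1,\dots,h_b)$ from the source of $\pi$ to $\cM$ vanishes on $\Ker\pi$. It induces a map $\theta\colon\cB\to\cM$, which is surjective because $\cM=\cO_Ye+\cH$ holds. Hence the sheaf $\cI:=\Ker\theta$ has finite projective dimension. Over $U$ the map $\theta$ is the canonical surjection $\cO_U\to\cO_Z$, so $\cI|_U$ is the ideal sheaf of $Z$.

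Finally, for $m>bc$ there are inclusions
\[
I:=\Gamma(Y,\cI(-mE))\subseteq\Gamma(Y,\cO_Y(-E))\subsetneq\Gamma(Y,\cO_Y)=R\,.
\]
As $Y\to\Spec R$ is an isomorphism over $U$, the ideal $I$ defines $Z$ on $U$. When $m$ is large, $\pd_RI$ is finite by \eqref{eq:sections}.
\end{proof}

\section{Realization of invariants}
\label{sec:applications}

We now prove the part of the Realization Theorem that concerns complete rings, and deduce the Defect Theorem from it.

\begin{theorem}
\label{thm:realization}
Let $k$ be a field and let $d,t,p,g,s$ be integers satisfying
\[
g\ge2\quad\text{and}\quad p\le t\le g+s\le d\le p+s\,.
\]

There exist a complete reduced local ring $R$ with coefficient field $k$, and a proper ideal $I$ of $R$, such that
\[
\dim R=d\,,\quad \depth R=t\,,\quad \pd_R R/I=p\,,\quad \grade I=g\,,\quad \dim R/I=s\,.
\]
\end{theorem}

The essential case, where $g=2$ and $p=t$, is covered by Proposition~\ref{prp:thickening}.

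\subsection{A ring with two components}
\label{ssec:ring}
Fix a field $k$ and an integer $n\ge2$. Let $\bsx=x_1,\dots,x_{n-1}$ and $\bsy=y_1,\dots,y_{n-1}$ and $v$ be indeterminates, and set
\[
A:=\frac{k[[\bsx,\bsy]]}{(x_iy_j-x_jy_i\mid i<j)}\,,\qquad C:=A/(\bsx)=k[[\bsy]]\,,\qquad B:=C[[v]]\,.
\]
The ring $A$ is a Cohen-Macaulay domain of dimension $n$; see \cite[7.3.1]{BH}. The rings $B$ and $C$ are regular, of dimensions $n$ and $n-1$. Form the fiber product
\[
R_0:=A\times_CB=A[[v]]/(vx_1,\dots,vx_{n-1})\,.
\]
The exact sequence $0\to R_0\to A\oplus B\to C\to0$ shows that $R_0$ is Cohen-Macaulay of dimension $n$. Both $A$ and $B$ are maximal Cohen-Macaulay $R_0$-modules.

For $n=3$ this is the ring in \cite[Section~2.3]{Ma}, studied further by KC \cite{KC}. The modules of finite projective dimension in those papers are patched together from the example of Dutta, Hochster, and McLaughlin \cite{DHM}. Here Theorem~\ref{thm:extension} takes the place of that example.

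\begin{lemma}
\label{lem:ideal}
There is an ideal $I_0$ of $R_0$ with radical $(x_1,\bsy,v)$, such that the minimal free resolution $F$ of $R_0/I_0$ has the following properties.
\begin{enumerate}[\quad\rm(1)]
\item
$F$ has length $n$.
\item
$F\otimes_{R_0}A$ and $F\otimes_{R_0}B$ have no homology in positive degrees.
\item
$\operatorname{H}^j(F^*\otimes_{R_0}N)=0$ for $j<2$ and $N\in\{R_0,A,B\}$, while $\operatorname{H}^2(F^*)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the subscheme of the punctured spectrum of $R_0$ defined by $(\bsy,v)$. Since $R_0/(\bsy,v)=k[[\bsx]]$, the element $x_1$ acts injectively on $\cO_D$, and at each point of $D$ some $x_i$ is invertible. In the domain $R_0[x_i^{-1}]=A[x_i^{-1}]$ one has $v=0$ and $y_j=x_jy_i/x_i$, so there the ideal $(\bsy,v)$ is generated by the non-zero element $y_i$. Thus $D$ is an effective Cartier divisor. Theorem~\ref{thm:extension}, applied with $x=x_1$, yields an ideal $I_0$ of finite projective dimension with radical $(x_1,\bsy,v)$.

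Every $R_0$-regular sequence is regular on each maximal Cohen-Macaulay module. Hence (2) follows from the acyclicity criterion of Buchsbaum and Eisenbud; see \cite[9.1.6]{BH}.

In particular, $F\otimes_{R_0}B$ is a minimal free resolution of the $B$-module $B/I_0B$. This module is non-zero and has finite length, so (1) holds.

One has $\operatorname{H}^j(F^*\otimes_{R_0}N)=\Ext^j_{R_0}(R_0/I_0,N)$. When $N$ is maximal Cohen-Macaulay, the least $j$ for which this module is non-zero equals $n-\dim N/I_0N$; see \cite[2.1.2]{BH}. Now (3) follows from $\dim R_0/I_0=n-2$.
\end{proof}

\begin{proposition}
\label{prp:thickening}
For all integers $n\ge2$ and $\alpha,\beta\ge0$ there exist a complete reduced local ring $R$ with coefficient field $k$, and a proper ideal $I$ of $R$, such that
\begin{alignat*}{2}
\pd_RR/I&=\depth R=n\,,&\qquad \grade I&=2\,,\\
\dim R&=n+\max\{\alpha,\beta\}\,,&\qquad \dim R/I&=\max\{n-2+\alpha,\beta\}\,.
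\end{alignat*}
\end{proposition}

\begin{proof}
With new indeterminates $\bsu=u_1,\dots,u_\alpha$ and $\bsv=v_1,\dots,v_\beta$, set
\[
R:=A[[\bsu]]\times_CB[[\bsv]]\quad\text{and}\quad I:=I_0R\,,
\]
where $\bsu$ and $\bsv$ map to zero in $C$, and $I_0$ is the ideal from Lemma~\ref{lem:ideal}. The ring $R$ is complete and local, has coefficient field $k$, and contains $R_0$. It is reduced, being a subring of a product of two domains. The exact sequence
\[
0\lra R\lra A[[\bsu]]\oplus B[[\bsv]]\lra C\lra0
\]
gives the value of $\dim R$. It also gives $\depth R=n$, because the middle term has depth at least $n$ and $C$ has depth $n-1$.

The quotients of $A[[\bsu]]$ and $B[[\bsv]]$ by $(x_1,\bsy,v)$ are $k[[x_2,\dots,x_{n-1},\bsu]]$ and $k[[\bsv]]$, respectively. This gives the value of $\dim R/I$.

As an $R_0$-module, $R$ decomposes as
\[
R=R_0\oplus(\bsu)A[[\bsu]]\oplus(\bsv)B[[\bsv]]\,,
\]
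so it is a direct product of $R_0$ and of copies of $A$ and of $B$. Tensor products with complexes of finite free modules commute with direct products. By Lemma~\ref{lem:ideal}(2), the complex $F\otimes_{R_0}R$ is therefore a minimal free resolution of $R/I$, and part (1) of that lemma gives $\pd_RR/I=n$. In the same way, part (3) and the isomorphisms
\[
\Ext^j_R(R/I,R)\cong\operatorname{H}^j(F^*\otimes_{R_0}R)
\]
yield $\grade I=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:realization}}]
The hypotheses imply $g\le p$. We can thus apply Proposition~\ref{prp:thickening} with
\[
n:=p-g+2\,,\qquad\alpha:=g+s-t\,,\qquad\beta:=d-t\,.
\]
Call the resulting ring $R_1$ and the ideal $I_1$. From $g+s\le d$ we get $\alpha\le\beta$, and from $d\le p+s$ we get $\beta\le n-2+\alpha$. Consequently,
\[
\dim R_1=n+d-t\quad\text{and}\quad\dim R_1/I_1=p+s-t\,.
\]

Let $\bsw$ and $\bsw'$ be sets of $g-2$ and $t-p$ indeterminates, respectively, and set
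\[
R:=R_1[[\bsw,\bsw']]\quad\text{and}\quad I:=I_1R+(\bsw)\,.
\]
Passing from $(R_1,I_1)$ to $(R,I)$ increases the dimension and the depth of the ring by $t-n$, the projective dimension and the grade by $g-2$, and the dimension of the quotient by $t-p$. The five invariants then have the required values.
\end{proof}

\begin{remark}
\label{rem:small-grade}
By a theorem of MacRae \cite{Mac}, each non-zero ideal of finite projective dimension in a local ring has the form $aJ$, where $a$ is a non-zero-divisor and $J$ is the unit ideal or has grade at least two. Thus $g=0$ forces $p=0$ and $s=d$, while $g=1$ forces $p\ge1$ and $s=d-1$.

Subject to $p\le t\le d$, all these values occur, over every local ring of dimension $d$ and depth $t$. It suffices to take $I=0$ or $I=a_1\cdot(a_1,\dots,a_p)$, for a regular sequence $a_1,\dots,a_p$.
\end{remark}

Together with \eqref{eq:bounds}, the next result proves the Defect Theorem.

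\begin{corollary}
\label{cor:defect}
If $a,b,c$ are non-negative integers with $\max\{a,b\}\le c\le a+b$, then there is a surjective local homomorphism $\varphi\colon R\to S$ of finite flat dimension, whose kernel has height two, such that
\[
\cmd R=a\,,\qquad\cmd\varphi=b\,,\qquad\cmd S=c\,.
\]
\end{corollary}

\begin{proof}
The integers $g=2$, $p=t=b+2$, $d=a+b+2$, and $s=c$ satisfy the hypotheses of Theorem~\ref{thm:realization}. By \eqref{eq:cmd}, the map $R\to R/I$ has the desired properties.
\end{proof}

\begin{remark}
\label{rem:composition}
The defect of homomorphisms of finite flat dimension is not additive under composition either. Indeed, the ring $R$ above is complete, so there is a surjection $\psi$ onto $R$ from a regular local ring. One has $\cmd\psi=a$ and $\cmd(\varphi\psi)=c$, and $c$ can be smaller than $a+b$.
\end{remark}

\section{Normal domains}
\label{sec:domains}

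Over a catenary local domain $R$ one has $\height I+\dim R/I=\dim R$ for every proper ideal $I$. In view of \ref{ssec:ideals}, when $g+s<d$ holds the complete ring in Theorem~\ref{thm:realization} therefore cannot be a domain. In this section we show that it can be chosen to be the completion of a normal one.

\begin{theorem}
\label{thm:descent}
Let $(T,\fn)$ be a complete reduced local ring with a countable coefficient field $k$, and let $J$ be a proper ideal of $T$ with $\grade J\ge2$.

There is a normal noetherian local domain $R\subseteq T$ with completion $T$, such that $J=(J\cap R)T$ holds.
\end{theorem}

Following \cite{Le} and \cite{He}, we build $R$ by adjoining elements that are transcendental modulo certain primes. The hypotheses of the theorem remain in force until the end of its proof.

\subsection{Admissible subrings}
\label{ssec:admissible}
Let $\mathsf C$ be the set consisting of the minimal primes of $T$ and of the primes $\fp$ for which $T_\fp$ has depth one and is not regular.

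This set is finite. Indeed, the singular locus of $T$ is closed and contains no minimal prime, so some non-zero-divisor $h$ vanishes on it. Each non-minimal prime in $\mathsf C$ is then associated to $T/hT$.

Since $\grade J\ge2$, no prime in $\mathsf C$ contains $J$. By prime avoidance, we can fix an element $z$ of $\fn J$ that lies in no prime in $\mathsf C$.

We say that a $k$-subalgebra $\Lambda$ of $T$ is \emph{admissible} if it is countable and $\Lambda\cap\fp=0$ holds for every $\fp$ in $\mathsf C$. The non-zero elements of such a subring are non-zero-divisors in $T$. The field $k$ is admissible, and so is the union of an increasing sequence of admissible subrings.

\begin{lemma}
\label{lem:adjoin}
Let $\Lambda$ be an admissible subring of $T$.
\begin{enumerate}[\quad\rm(1)]
\item
If $a\in T$ lies in no prime in $\mathsf C$, then each coset $y+aT$ contains an element $y'$ such that $\Lambda[y']$ is admissible.
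\item
If $b,a_1,\dots,a_m$ are elements of $\Lambda$ with $b\in(a_1,\dots,a_m)T$, then there is an admissible subring $\Lambda'\supseteq\Lambda$ with $b\in(a_1,\dots,a_m)\Lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The value at $z$ of a non-zero power series $\omega$ over $k$ is the product of a unit and a power of $z$. Hence, for each $\fp$ in $\mathsf C$, the uncountably many elements $y+a\,\omega(z)$ have distinct images in the domain $T/\fp$. Only countably many elements of $T/\fp$ are algebraic over $\Lambda$. Thus some $y'=y+a\,\omega(z)$ is transcendental over $\Lambda$ modulo every $\fp$ in $\mathsf C$, and then $\Lambda[y']$ is admissible.

(2) We may assume $a_m\ne0$. Write $b=a_1y_1+\cdots+a_my_m$ with $y_j$ in $T$. By repeated use of (1), choose $y'_j\in y_j+a_mT$ for $j<m$ so that $\Lambda_1:=\Lambda[y'_1,\dots,y'_{m-1}]$ is admissible. For some $y'_m$ in $T$ one then has
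\[
a_my'_m=b-a_1y'_1-\cdots-a_{m-1}y'_{m-1}\in\Lambda_1\,.
\]
Set $\Lambda':=\Lambda_1[y'_m]$. Each non-zero element of $\Lambda'$ is carried to a non-zero element of $\Lambda_1$ by multiplication by a power of $a_m$. Thus $\Lambda'$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:descent}}]
Choose finite generating sets of $\fn$ and of $J$. By Nakayama's Lemma, they still generate when their members are altered by multiples of $z$. Thus Lemma~\ref{lem:adjoin}(1) provides an admissible subring $\Lambda_0$ that contains generating sets of both ideals.

An admissible subring has only countably many finite subsets. By Lemma~\ref{lem:adjoin}(2), there is therefore a chain of admissible subrings $\Lambda_0\subseteq\Lambda_1\subseteq\cdots$ such that
\[
\fa T\cap\Lambda_j\subseteq\fa\Lambda_{j+1}\quad\text{for every finitely generated ideal $\fa$ of $\Lambda_j$.}
\]
The union $R$ of this chain is admissible, and so is a domain. By construction,
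\begin{equation}
\label{eq:contracted}
\fa T\cap R=\fa\quad\text{for every ideal $\fa$ of $R$.}
\end{equation}

It follows from \eqref{eq:contracted} that $R$ is noetherian, and that it is local with maximal ideal $\fm:=\fn\cap R$. The choice of $\Lambda_0$ gives $\fm T=\fn$ and $(J\cap R)T=J$. The maps $R/\fm^j\to T/\fn^j$ are injective by \eqref{eq:contracted}, and they are surjective because $R$ contains $k$ and a generating set of $\fn$. Thus $T$ is the completion of $R$.

To prove that $R$ is normal, it suffices to show that $R_\fq$ is regular for each prime $\fq$ of $R$ with $\depth R_\fq=1$. Let $\fp$ be a prime of $T$ minimal over $\fq T$. The map $R_\fq\to T_\fp$ is flat and local with artinian closed fiber, so $T_\fp$ has depth one. As $\fp\cap R=\fq$ is non-zero, $\fp$ is not in $\mathsf C$. Therefore $T_\fp$ is regular, and by flat descent so is $R_\fq$.
\end{proof}

The following consequence completes the proof of the Realization Theorem.

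\begin{corollary}
\label{cor:normal}
The values in Theorem~\emph{\ref{thm:realization}} and in Corollary~\emph{\ref{cor:defect}} are also attained with $R$ a normal local domain, whose residue field is any given countable field.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:descent} to the ring and the ideal given by Theorem~\ref{thm:realization}. None of the five invariants changes under completion.
\end{proof}

When $g+s<d$ holds, these normal domains are not catenary, as explained at the beginning of the section. The first non-catenary normal domains were constructed by Ogoma \cite{Og}.

\end{document}
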